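# A short proof of the Parseval frame criterion for Gaussian series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luschgy and Pagès proved that a series $\sum_j\xi_jf_j$ with independent standard normal coefficients represents a centered Gaussian vector $X$ in a separable Banach space if and only if $(f_j)$ is a Parseval frame for the reproducing kernel Hilbert space of $X$. We give a short, self-contained proof. It rests on one observation: if a partial sum lies outside a closed ball, then the formal sum of the series has conditional probability at most $1/2$ of lying in that ball. The proof does not use the Itô–Nisio theorem, compactness, moments of $\|X\|$, or vector-valued martingales.

## 1. The theorem

Let $(E,\|\cdot\|)$ be a real separable Banach space and let $X$ be a centered Gaussian random vector in $E$. Its covariance operator $C:E^*\to E$ is determined by $v(Cu)=\mathbb E\,u(X)v(X)$. Its reproducing kernel Hilbert space is the Hilbert space $H\subset E$ that contains $C(E^*)$ and satisfies

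$$
(h,Cu)_H=u(h)\qquad(h\in H,\ u\in E^*). \tag{1}
$$

By (1), $\|Cu\|_H^2=\mathbb E\,u(X)^2$. Also, $C(E^*)$ is dense in $H$, since a vector orthogonal to it is annihilated by every $u\in E^*$. We need no other property of $H$.

Let $\xi_1,\xi_2,\dots$ be independent $N(0,1)$ random variables.

**Theorem** (Luschgy–Pagès [1]). *For every sequence $(f_j)_{j\ge1}$ in $E$, the following are equivalent.*

**(a)** *The sequence is admissible for $X$: the series $\sum_j\xi_jf_j$ converges almost surely in $E$, and its sum has the law of $X$.*

**(b)** *$\sum_j u(f_j)^2=\mathbb E\,u(X)^2$ for every $u\in E^*$.*

**(c)** *The sequence is a Parseval frame for $H$: every $f_j$ belongs to $H$, and $h=\sum_j(h,f_j)_H\,f_j$ in $H$ for every $h\in H$.*

The equivalence of (a) and (c) is the main theorem of [1] (Theorem 1 there). Condition (b) is the link between them, as in [1]. The vector $X$ may be degenerate, and the $f_j$ are not assumed in advance to lie in $H$.

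## 2. Known proofs and what is new

The difficult point is almost sure convergence in norm. For orthonormal bases of $H$ it goes back to Itô and Nisio [2], Jain and Kallianpur [3], and Kuelbs [4]. I know of two established routes.

**Through the Itô–Nisio theorem.** Luschgy and Pagès obtain (b)⇒(a) by citing this theorem, of which that implication is a special case. Karvonen and Sørensen [5, §3] do the same for orthonormal bases in 2026. The standard proof of the cited theorem constructs an $E$-valued candidate for the sum and proves convergence in probability by uniform tightness. It then passes to almost sure convergence by a maximal inequality; see [2], [6, §6.4] and [7, §3]. Nazarov and Sodin [8, §A.6] give a self-contained treatment when the candidate sum is already given.

**Through vector-valued martingales.** One identifies the partial sums with conditional expectations of a Bochner integrable vector and applies the vector-valued martingale convergence theorem. Integrability comes from Fernique's theorem. See [9] and [10, §3.5], and compare [11, Proposition 2.5]. This route also needs a candidate sum on the same probability space as the $\xi_j$. For an orthonormal basis one can take $X$ itself, with the $\xi_j$ as its coefficients. For a redundant frame these coefficients need not be independent, so a further construction is required.

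**What is new** is the proof of (b)⇒(a), which shows directly that the partial sums are almost surely Cauchy. No $E$-valued candidate is constructed. Convergence in probability in $E$ is not an intermediate step, and neither tightness nor integrability is needed. The only almost sure limit theorem used is a weak form of Lévy's zero–one law for a single event, and it is proved below.

The Hilbert space part is also shorter. In [1] it uses a dual-norm description of $H$ inside $E$ and a four-part lemma on frames. Here one isometry gives both $f_j\in H$ and the frame expansion.

**Credit for the ingredients.** Passing to scalar series is an idea of [2]. The factor $1/2$ is the symmetry estimate behind Lévy's inequality. Testing against a countable dense set of centers is familiar from vector-valued martingale theory [12, Chapter V]. We use it with conditional medians in place of conditional means; for scalar conditional medians, compare [13]. The isometry is the usual analysis operator of frame theory [14]. I have not found the resulting convergence argument in the literature.

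## 3. Proof

Write

$$
S_n=\sum_{j\le n}\xi_jf_j,\qquad \mathcal F_n=\sigma(\xi_1,\dots,\xi_n),\qquad \mathcal F_\infty=\sigma(\xi_1,\xi_2,\dots).
$$

Lévy's zero–one law states that $\mathbb P(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely for $A\in\mathcal F_\infty$. We need only the following part of it, which holds for any filtration. We include a proof for completeness.

**Lemma.** *Let $A\in\mathcal F_\infty$. Almost surely on $A$, we have $\mathbb P(A\mid\mathcal F_n)>1/2$ for all large $n$.*

*Proof.* Let $\delta>0$. Since the algebra $\bigcup_m\mathcal F_m$ generates $\mathcal F_\infty$, there are $m$ and $B\in\mathcal F_m$ with $\mathbb P(A\triangle B)<\delta$. Let $\tau$ be the first $n\ge m$ with $\mathbb P(A\mid\mathcal F_n)\le1/2$, or $\infty$ if there is none. The event $B\cap\{\tau=n\}$ belongs to $\mathcal F_n$, so at least half of its probability lies outside $A$. Summing over $n\ge m$ gives $\mathbb P(B\cap\{\tau<\infty\})\le2\,\mathbb P(B\setminus A)$. Hence

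$$
\mathbb P(A\cap\{\tau<\infty\})\le \mathbb P(A\setminus B)+2\,\mathbb P(B\setminus A)<2\delta .
$$

The part of $A$ on which the conclusion fails is contained in $A\cap\{\tau<\infty\}$, and $\delta$ is arbitrary. ∎

### (b) ⇒ (a)

Fix a countable dense set $D\subset E$ and functionals $u_1,u_2,\ldots\in E^*$ such that

$$
\|x\|=\sup_k u_k(x)\qquad(x\in E). \tag{2}
$$

To obtain them, use the Hahn–Banach theorem to choose, for each $d\in D$, a functional of norm at most one that takes the value $\|d\|$ at $d$.

*Step 1: the formal sum lies in some small ball.* By (b), the real series

$$
Y_k=\sum_j\xi_j\,u_k(f_j)
$$

converge in $L^2(\mathcal F_\infty)$. Applying (b) to finite linear combinations of the $u_k$ shows that the centered Gaussian sequences $(Y_k)_k$ and $(u_k(X))_k$ have the same law. Fix $\varepsilon>0$ and put

$$
A_x=\{Y_k\le u_k(x)+\varepsilon\ \text{ for all }k\}\in\mathcal F_\infty\qquad(x\in D).
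$$

By the equality of laws, (2), and the density of $D$,

$$
\mathbb P\Big(\bigcup_{x\in D}A_x\Big)=\mathbb P\big(\|X-x\|\le\varepsilon\text{ for some }x\in D\big)=1. \tag{3}
$$

*Step 2: the partial sums eventually stay in that ball.* Fix $x\in D$. On the $\mathcal F_n$-measurable event $\{u_k(S_n)>u_k(x)+\varepsilon\}$, the event $A_x$ can occur only if the tail

$$
Y_k-u_k(S_n)=\sum_{j>n}\xi_j\,u_k(f_j)
$$

is strictly negative. This tail is symmetric and independent of $\mathcal F_n$, so it is strictly negative with conditional probability at most $1/2$. Thus $\mathbb P(A_x\mid\mathcal F_n)\le 1/2$ almost surely on each of these events. By (2), their union over $k$ is $\{\|S_n-x\|>\varepsilon\}$. Therefore

$$
\mathbb P(A_x\mid\mathcal F_n)\le\tfrac12\quad\text{almost surely on }\{\|S_n-x\|>\varepsilon\}.
$$

By the Lemma, almost surely on $A_x$ we have $\|S_n-x\|\le\varepsilon$ for all large $n$.

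*Step 3: conclusion.* Since $D$ is countable, Step 2 and (3) give

$$
\limsup_{m,n\to\infty}\|S_m-S_n\|\le2\varepsilon\quad\text{almost surely.}
$$

Taking $\varepsilon=1,\frac12,\frac13,\dots$ shows that $(S_n)$ is almost surely Cauchy. Its limit $S$ satisfies $u_k(S)=Y_k$ almost surely, so $(u_k(S))_k$ and $(u_k(X))_k$ have the same law. By (2) and separability, the $u_k$ generate the Borel $\sigma$-field of $E$. Hence $S$ has the law of $X$.

### (a) ⇒ (b)

For $u\in E^*$, dominated convergence gives

$$
\exp\Big(-\tfrac12\sum_{j\le n}u(f_j)^2\Big)=\mathbb E\,e^{iu(S_n)}\longrightarrow\mathbb E\,e^{iu(X)}=\exp\big(-\tfrac12\,\mathbb E\,u(X)^2\big).
$$

### (b) ⇒ (c)

Condition (b) says that $\|(u(f_j))_j\|_{\ell^2}=\|Cu\|_H$. So $Cu\mapsto(u(f_j))_j$ is a well-defined linear isometry on $C(E^*)$, and by density it extends to an isometry $T:H\to\ell^2$. Let $(e_j)$ be the standard basis of $\ell^2$. By (1),

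$$
u(T^*e_j)=(T^*e_j,Cu)_H=(e_j,TCu)_{\ell^2}=u(f_j)\qquad(u\in E^*).
$$

Hence $f_j=T^*e_j\in H$. Since $T^*T=I$ and $T^*$ is continuous, every $h\in H$ satisfies

$$
h=T^*Th=\sum_j(Th,e_j)_{\ell^2}\,T^*e_j=\sum_j(h,f_j)_H\,f_j,
$$

with convergence in $H$.

### (c) ⇒ (b)

Expand $h=Cu$ and take the inner product with $Cu$. By (1),

$$
\mathbb E\,u(X)^2=\|Cu\|_H^2=\sum_j(Cu,f_j)_H^2=\sum_j u(f_j)^2 .
$$

This completes the proof of the Theorem. ∎

## 4. Two by-products

Neither is needed for the proof above.

**Separating subspaces suffice.** Suppose (b) is known only for $u$ in a linear subspace $G\subset E^*$ that separates the points of $E$. By (1), $C(G)$ is still dense in $H$. The proof of (b)⇒(c) therefore applies with $G$ in place of $E^*$, and (a) follows.

For example, let $E$ be the space of continuous functions on a compact metric space, and let $G$ be the span of the point evaluations. Then the pointwise identity $\mathbb E X_sX_t=\sum_jf_j(s)f_j(t)$ implies admissibility. This recovers [1, Corollary 1(a)].

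**The same argument proves the Itô–Nisio implication cited in [1].** *Let $S_n$ be the partial sums of independent symmetric $E$-valued random vectors $Z_j$, and let $X$ be any $E$-valued random vector. If $u(S_n)\to u(X)$ in distribution for every $u\in E^*$, then $S_n$ converges almost surely, and its limit has the law of $X$.*

To see this, put $\mathcal F_n=\sigma(Z_1,\dots,Z_n)$. By a classical theorem of Lévy, a series of independent real random variables that converges in distribution converges almost surely. So $Y_k=\lim_n u_k(S_n)$ exists almost surely. Each finite sum $\sum_kc_kY_k$ has the law of $\sum_kc_ku_k(X)$, so $(Y_k)_k$ and $(u_k(X))_k$ have the same law. Each tail $Y_k-u_k(S_n)$ is symmetric and independent of $\mathcal F_n$. The rest of Steps 1–3 applies unchanged.
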